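\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PCSF}{\mathsf{PCSF}}
\newcommand{\SRSF}{\mathsf{SRSF}}
\newcommand{\CRSF}{\mathsf{CRSF}}
\newcommand{\KP}{\mathsf{KP}^{\preccurlyeq}_{1}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\set}{\mathit{set}}
\newcommand{\Ge}{\mathrm{Ge}}
\newcommand{\pf}{\noindent\textit{Proof}.\hspace{2mm}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Polynomial time computable functions on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

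\begin{abstract}
We determine the functions on arbitrary sets that can be computed in polynomial time from codes by finite or transfinite directed acyclic graphs. They are generated by Arai's predicative schemes from two additional initial functions, and on sets of infinite rank they are exactly the safe recursive set functions of Beckmann, Buss and Friedman. The Cobham recursive set functions form a proper subclass, which misses a function definable in the weak set theory $\KP$.
\end{abstract}

\section{Introduction}

Arai \cite{Arai} introduced the class $\PCSF$ of predicatively computable set functions. As in the work of Bellantoni and Cook \cite{BC} on strings, a function $f(\vec x/\vec a)$ has \textit{normal} arguments $\vec x$, on which one may recurse, and \textit{safe} arguments $\vec a$, which receive the values of recursive calls. Arai coded hereditarily finite sets by directed acyclic graphs (DAG's), and showed that every function in $\PCSF$ is computed by a polynomial time function on DAG's. Such a function is \textit{extensional}: it sends codes of equal sets to codes of equal sets. His paper closes with the converse problem. Does every extensional polynomial time function come from $\PCSF$?

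This problem tests the question behind the subject, namely what polynomial time means for sets. Besides $\PCSF$, the safe recursive set functions $\SRSF$ \cite{BBF} and the Cobham recursive set functions $\CRSF$ \cite{CRSF} have been proposed. They have been compared with Turing machines on finite and infinite strings, and described on arbitrary sets by parallel machines and by circuits \cite{BBF,circuits}.

Arai's formulation makes sense for every set, once nodes are ordinals and machines may run for transfinitely many steps. The difficulty is that no canonical code of an infinite set can be computed. One has to describe, without choosing a code, everything that can be computed from an arbitrary one. For finite structures the corresponding task is Gurevich's problem of a logic for polynomial time \cite{Gurevich}. There the choiceless computation with sets of \cite{BGS} has recently been shown not to suffice \cite{OpenAI}.

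We solve the problem for the whole universe of sets. Add two initial functions to $\PCSF$, one counting the elements of a hereditarily finite set, the other collecting the finite subsets of an infinite set. The resulting class $\PCSF^{*}$ consists of exactly the functions computable in polynomial time from codes. On sets of infinite rank it coincides with $\SRSF$, cf.\ Theorem \ref{th:main}. Thus $\SRSF$, which is far too large on finite strings, is the right class at infinite ranks.

Section \ref{sec:classes} reports the earlier work, and section \ref{sec:codes} gives the definitions. In section \ref{sec:compute} the functions of $\PCSF^{*}$ are computed on codes, and in section \ref{sec:elim} the codes are eliminated. In section \ref{sec:count} it is shown that no Cobham recursive function decides whether a set has at least $n$ elements, cf.\ Theorem \ref{th:count}. It follows that neither new initial function can be omitted, and that the theory $\KP$ of \cite{weak} defines a function outside $\CRSF$, cf.\ Corollaries \ref{cor:needed} and \ref{cor:choice}.

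The hereditarily finite part of Theorem \ref{th:main} is the easy part, and follows Sazonov's use of a definable order \cite{Sazonov}. The infinite part uses two classical ideas: Vaught's transform \cite{Vaught}, and Solovay's observation that a set common to mutually generic extensions lies in the ground model \cite{Solovay}. See \cite{VB,HMM} for related uses in computable structure theory. Here we need to recover the output set, for inputs of any size, by a predicative recursion of polynomial length.

\section{Three classes of set functions}\label{sec:classes}

We work in ZFC. $\HF$ is the set of hereditarily finite sets, and $\TC(x)$ is the transitive closure of $x$. Consider the following schemes.

\begin{description}
\item[(Safe Composition)]
$f(\vec x/\vec a)=h(\vec r(\vec x/-)/\vec t(\vec x/\vec a))$.
\item[(Predicative Set Recursion)]
$f(x,\vec y/\vec a)=h(x,\vec y/\vec a,\{f(z,\vec y/\vec a):z\in x\})$.
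\item[(Separation)]
$f(\vec x/\vec a,c)=\{b\in c:h(\vec x/\vec a,b)\neq 0\}$.
\item[(Bounded Union)]
$f(\vec x/\vec a,c)=\bigcup_{b\in c}h(\vec x/\vec a,b)$.
\end{description}

The class $\PCSF^{-}$ has safe arguments only. It is generated by composition and {\bf (Separation)} from the projections, $\emptyset$, $\{a,b\}$, $\cup a$, and the conditional that returns $a$ if $c\in d$ and $b$ otherwise. The class $\PCSF$ is the closure of $\PCSF^{-}$ and all projections under the first two schemes. Closing under the first three gives $\PCSF^{+}$. The class $\SRSF$ is generated from projections, $a\setminus b$ and $\{a,b\}$ by the first two schemes and {\bf (Bounded Union)}. It contains $\PCSF$.

We use four known facts.

\begin{enumerate}
\item\label{f:closure}
\cite[Proposition 3.2, Corollary 5.2]{Arai}
$\PCSF$ contains the $\Delta_0$-relations and function application on safe arguments, and $\TC$, $\rank$ and $\times$ on normal arguments. Safe arguments may be made normal. The class is closed under definition by cases and under the following schemes, where $R$ is a relation in the class.
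\begin{description}
\item[(Normal Replacement)]
$f(x,\vec y/\vec a)=\{h(z,\vec y/\vec a):z\in x,\ R(z,\vec y/\vec a)\}$.
\item[(Function Recursion)]
$f(x,\vec y/\vec a)=h(x,\vec y/\vec a,\{\langle z,f(z,\vec y/\vec a)\rangle:z\in x\})$.
\end{description}
The same derivations work in $\SRSF$, and when initial functions are added.

\item\label{f:rank}
\cite{BBF} For $f(x/-)\in\SRSF$, the rank of $f(x/-)$ is bounded by a polynomial in $\rank(x)$.

\item\label{f:L}
\cite{BBF}, cf.\ \cite[section 2]{Arai}. For $f(x/-)\in\SRSF$ there are $n<\omega$ and a formula $\varphi$ such that, whenever $x$ has infinite rank, $f(x/-)$ is the unique $y$ satisfying $\varphi(x,y)$ in $L_{\rank(x)^{n}}(T)$. Here $T=\TC(\{x\})$, and $L_{\gamma}(T)$ is the constructible hierarchy starting with $L_0(T)=T$.

\item\label{f:CRSF}
\cite{CRSF} $\CRSF$ consists of the functions $f(\vec x/-)$ in $\PCSF^{+}$.
\end{enumerate}

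\section{Polynomial time on transfinite DAG's}\label{sec:codes}

\begin{definition}
{\rm A \textit{code} of \textit{length} $\alpha$ is a triple $G=(\alpha,E,r)$, where $r<\alpha$ are ordinals and $E\subseteq\{(a,b):b<a<\alpha\}$. Put
\[
\set_G(a)=\{\set_G(b):(a,b)\in E\},\qquad \set(G)=\set_G(r).
\]
$G$ is \textit{reduced} if $\set_G$ is a bijection from $\alpha$ onto $\TC(\{\set(G)\})$.}
\end{definition}

Every set $x$ has a reduced code, obtained by well-ordering $\TC(\{x\})$ compatibly with rank.

Our machines combine the tapes of \cite{Koepke} with the registers of \cite{KS}. A \textit{machine} has finitely many registers holding ordinals, finitely many Boolean arrays indexed by tuples of ordinals, and a finite numbered list of instructions. It can clear, increment and copy registers, read and write array entries addressed by registers, branch on an entry or on the equality of two registers, and halt. At a limit time the instruction number, each register and each array entry take the lim inf of their earlier values. A code is read or returned in two registers and an array. All other storage is initially $0$.

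\begin{definition}
{\rm A function $f:V\to V$ is \textit{polynomial time computable} if there are a machine and $k<\omega$ such that, on every code $G$ of length $\alpha$, the machine halts before time $(\alpha+2)^{k}$ and returns a code of $f(\set(G))$.}
\end{definition}

On finite codes this is ordinary polynomial time, so on $\HF$ we get the functions of Arai's problem. Several arguments are treated as one ordered tuple.

Let $\PCSF^{*}$ be obtained by adding the following initial functions to $\PCSF$.

\begin{description}
\item[(Cardinality)]
$\card(x/-)$ is the number of elements of $x$ if $x\in\HF$, and $0$ otherwise.
\item[(Finite Subsets)]
$\fin(x/-)$ is the set of finite subsets of $x$ if $x$ is infinite, and $0$ otherwise.
\end{description}

We write $\PCSF(\fin)$, $\PCSF^{+}(\card)$ and so on when only one of them is added.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item\label{th:main1}
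A function $f:V\to V$ is polynomial time computable iff $f(x/-)\in\PCSF^{*}$.
\item\label{th:main2}
Restricted to sets of infinite rank, the polynomial time computable functions, the functions $f(x/-)$ in $\PCSF(\fin)$ and the functions $f(x/-)$ in $\SRSF$ are the same.
\end{enumerate}
\end{theorem}

The theorem is proved in sections \ref{sec:compute} and \ref{sec:elim}. One notion serves to pass between machines and schemes. Let $\mathcal N$ be a structure whose universe $N$ includes an ordinal $\tau$ with its order. A formula $\varphi$ with an additional symbol $R$ defines a relation $R\subseteq\tau\times N^{j}$ by
\[
R(t,\vec u)\ \Leftrightarrow\ (\mathcal N,R\cap(t\times N^{j}))\models\varphi(t,\vec u).
\]
Call this a \textit{first-order recursion} along $\tau$. Several relations can be defined at once, using extra coordinates as tags.

\begin{proposition}\label{prp:basic}
\begin{enumerate}
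\item\label{prp:run}
The first $\tau$ steps of a machine on a code $(\alpha,E,r)$ are described by a first-order recursion over $(\theta,<,E,\alpha,r)$, for any $\theta\geq\alpha+\tau$. The formula depends only on the machine.
\item\label{prp:loop}
If $N$ is an ordinal and the relations of $\mathcal N$ are given in arrays, a machine can carry out a fixed first-order recursion in time polynomial in $N$.
\item\label{prp:pcsf}
The result of a fixed first-order recursion is a $\PCSF$-function of the normal arguments $\mathcal N$ and $\tau$. Ordinal sum, ordinal product and $G\mapsto\set(G)$ are in $\PCSF$ on normal arguments.
\item\label{prp:reduce}
From any code one can compute in polynomial time a reduced code of the same set, of no greater length.
\end{enumerate}
\end{proposition}
\pf
\ref{prp:basic}.\ref{prp:run}.
At time $t$ no register exceeds $\alpha+t$. Describe the configuration by the relations `the current instruction is $j$', `register $i$ holds $v$' and `entry $\vec u$ of array $A$ is $1$'. The successor step and the lim inf rule are first-order in the earlier configurations. A halting configuration is repeated.
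\medskip

\noindent
\ref{prp:basic}.\ref{prp:loop}.
Use one loop for $t$, one for each coordinate of $\vec u$, and one for each quantifier. A quantifier loop is left at the first witness or counterexample. Number the instructions so that the head of a loop precedes its body. At a limit of iterations of a loop, the machine then resumes at its head, its counter holds the supremum, and the counters of the enclosing loops are unchanged. Inner counters are cleared before use. A loop whose body takes at most $\beta$ steps takes at most $(\beta+c)\cdot N+c$ steps for a constant $c$, and the nesting depth is fixed. Sums and products of ordinals are computed by loops in the same way.
\medskip

\noindent
\ref{prp:basic}.\ref{prp:pcsf}.
Let $F(t)=\{\vec u\in N^{j}:R(t,\vec u)\}$. This set is separated from $N^{j}$ by a condition that is $\Delta_0$ in $\mathcal N$, $t$ and the safe argument $F\!\upharpoonright\! t$. So {\bf (Function Recursion)} applies. With {\bf (Normal Replacement)}, the same scheme gives
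\[
\beta+\gamma=\beta\cup\bigcup_{\delta\in\gamma}((\beta+\delta)+1)
\quad\mbox{and}\quad
\beta\cdot\gamma=\bigcup_{\delta\in\gamma}(\beta\cdot\delta+\beta),
\]
where the left summand is safe. It also gives $\set_G(a)$ by recursion on $a$.
\medskip

\noindent
\ref{prp:basic}.\ref{prp:reduce}.
The relation $\set_G(a)=\set_G(b)$ is defined by first-order recursion on $\max(a,b)$. Reachability from $r$ is defined by recursion on the length of a path. For each set denoted by a reachable node, keep the least such node. Join kept nodes $a,b$ if $\set_G(b)\in\set_G(a)$. Then $a$ has a child in $G$ denoting $\set_G(b)$, so $b<a$. Finally renumber the kept nodes in increasing order.
\eop

\section{Computing on codes}\label{sec:compute}

A reduced code is finite iff it codes a member of $\HF$. Otherwise it codes a set of infinite rank. By Proposition \ref{prp:basic}.\ref{prp:reduce}, the next three lemmas show that each $f(x/-)\in\PCSF^{*}$ is polynomial time computable. They also give two of the inclusions in Theorem \ref{th:main}.\ref{th:main2}.

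\begin{lemma}
Each function in $\PCSF^{*}$ can be computed in polynomial time on finite codes.
\end{lemma}
\pf
This is \cite[Theorems 5.1 and 5.7]{Arai} with two more initial functions. We recall the argument. Let $s$ be the size of $\TC(\{\vec x\})$. By induction on $f$, there is a polynomial $p_f$ such that $\TC(\{f(\vec x/\vec a)\})$ has at most $p_f(s)$ elements outside $\TC(\{\vec a\})$.

A function in $\PCSF^{-}$ adds boundedly many sets. A projection, $\card$ or $\fin$ adds at most $s+1$. For {\bf (Safe Composition)} take $p_h(\sum p_{r_i})+\sum p_{t_j}$. A recursion calls $h$ once for each $z\in\TC(\{x\})$, so $s\cdot(p_h(s)+1)$ suffices.

Now evaluate the definition on reduced codes, storing one value for each $z$ in a recursion. Each scheme makes polynomially many calls, on arguments of polynomial size.
\eop

\begin{lemma}
Each $f(x/-)\in\PCSF^{*}$ agrees with a function in $\SRSF$ on sets of infinite rank.
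\end{lemma}
\pf
In $\SRSF$ define, by recursion on ordinals $n$,
\[
F(n,x/-)=\{\emptyset\}\cup\Big\{s\cup\{u\}:s\in\bigcup_{m\in n}F(m,x/-),\ u\in x\Big\}.
\]
For $n<\omega$ this is the set of subsets of $x$ of size at most $n$, and $F(\omega,x/-)$ is the set of finite subsets of $x$. A set $x$ is finite iff $x\in F(\omega,x/-)$, and then its size is $\{n\in\omega:x\notin F(n,x/-)\}$. Also $x\in\HF$ iff $\rank(x)\in\omega$.

Hence $\card$ and $\fin$ are in $\SRSF$ if $\omega$ is supplied as a normal argument. Passing this argument through a definition, the same holds for every function in $\PCSF^{*}$. When $\rank(x)$ is infinite, $\omega$ is obtained from it by $\Delta_0$-separation.
\eop

\begin{lemma}\label{lem:L}
Each $f(x/-)\in\SRSF$ can be computed in polynomial time on reduced codes of infinite length.
\end{lemma}
\pf
Let $G$ be a reduced code of $x$ of length $\alpha\geq\omega$. Take $n,\varphi$ and $T$ from fact \ref{f:L}. We construct $L_\beta(T)$ for $\beta=\rank(x)^{n}$, in the manner of \cite{Koepke}, while keeping the time polynomial. The ranks of nodes are found by first-order recursion, and $\beta\leq\alpha^{n}$. The ordinal $\theta=(\alpha+\beta)\cdot\omega$ is a power of $\omega$ and is polynomial in $\alpha$.

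First we code finite sequences below $\theta$. Apply Cantor's pairing function on $\omega$, which sends $(0,0)$ to $0$, to corresponding coefficients in the Cantor normal forms of two ordinals. This gives a bijection $\pi:\theta\times\theta\to\theta$. The graphs of $+$, $\cdot$ and $\gamma\mapsto\omega^{\gamma}$ below $\theta$ are defined by first-order recursions, and $\pi$ is first-order definable from them. Code $(a_1,\ldots,a_m)$ by $\pi(m,\pi(a_1,\ldots,\pi(a_m,0)\ldots))$. Reading the $i$-th entry is a recursion on $i<\omega$.

A \textit{name} of level $0$ is a sequence $(0,a)$ with $a<\alpha$. It denotes $\set_G(a)$. A name of level $\gamma+1$ is a sequence $(\gamma+1,\psi,\vec a)$, where $\psi$ is a formula and $\vec a$ are names of level at most $\gamma$. It denotes the subset of $L_\gamma(T)$ defined by $\psi$ with these parameters. Names of level at most $\beta$ are coded below $\theta$.

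By first-order recursion along $\omega\cdot(\beta+1)$ we obtain, for each $\gamma\leq\beta$, the names of level at most $\gamma$, the relations $\in$ and $=$ between their denotations, and satisfaction in $L_\gamma(T)$. Satisfaction is obtained from the atomic relations in $\omega$ steps. For $\gamma=0$ these relations come from $G$, and at limits we take unions. At $\gamma+1$, call a name old if its level is at most $\gamma$. Satisfaction in $L_\gamma(T)$ tells which old names denote elements of a given name. Two names are equal iff they have the same old names as elements. One name belongs to another iff it is equal to an old element of it.

Finally place $(0,a)$ at node $a$, with the edges of $G$. Place a name $s$ of level $\gamma>0$ at node $\theta\cdot\gamma+s$, with edges to the names of lower level that denote its elements. As root take the first name of a set $y$ with $L_\beta(T)\models\varphi(x,y)$. The time is polynomial by Proposition \ref{prp:basic}.\ref{prp:loop}.
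\eop

\section{Eliminating the codes}\label{sec:elim}

The following completes the proof of Theorem \ref{th:main}.

\begin{theorem}\label{th:elim}
Each polynomial time computable function is in $\PCSF^{*}$. On sets of infinite rank it agrees with a function in $\PCSF(\fin)$.
\end{theorem}

A machine is allowed at least as many steps as $\TC(x)$ has elements. At infinite ranks, however, only the rank of $x$ counts. Indeed Theorem \ref{th:main} and fact \ref{f:L} give the following.

\begin{corollary}
For each polynomial time computable $f$ there is $n<\omega$ such that $f(x)\in L_{\rank(x)^{n}}(\TC(\{x\}))$ for all $x$ of infinite rank, whatever their cardinality.
\end{corollary}

For $x$ of infinite rank put
\[
T=\TC(\{x\}),\qquad \rho=\rank(x),\qquad \alpha=\omega\cdot\rho+1.
\]
For $a=\omega\cdot\beta+n<\alpha$ with $n<\omega$, let $T_a$ be the set of members of $T$ of rank $\beta$. It is non-empty, since the ranks of the members of a transitive set form an initial segment of the ordinals. Let $P_x$ be the set of finite partial functions $p$ on $\alpha$ such that $p(a)\in T_a$ wherever $p$ is defined.

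\begin{lemma}\label{lem:generic}
For each polynomial time computable $f$ there is $g\in\PCSF$ such that $f(x)=g(x,P_x/-)$ for all $x$ of infinite rank.
\end{lemma}

We first derive Theorem \ref{th:elim} from the lemma. The infinite set $W=\{\langle a,z\rangle:a<\alpha,\ z\in T_a\}$ is a $\PCSF$-function of $x$, and $P_x$ is the set of functions in $\fin(W/-)$. This settles the infinite ranks.

For $x\in\HF$ consider the Ackermann order, given by
\[
u\prec v\ \Leftrightarrow\ \exists w\in v\setminus u\ \forall w'\in u\setminus v\,(w'\prec w).
\]
It is a linear order extending $\in$. On $\TC(\{x\})$ it is obtained by first-order recursion along $\rank(x)+1$. Number each $u\in\TC(\{x\})$ by $\card(\{v\in\TC(\{x\}):v\prec u\}/-)$. This gives a reduced code of $x$. By Propositions \ref{prp:basic}.\ref{prp:run} and \ref{prp:basic}.\ref{prp:pcsf} we can run the machine on this code and decode its output. A definition by cases on $\rank(x)$ joins the two parts.
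\medskip

\noindent
\textit{Proof} of Lemma \ref{lem:generic}.\hspace{2mm}
Fix a machine for $f$ with exponent $k\geq1$. Put $\tau=(\alpha+2)^{k}$, $\theta=(\alpha+2)^{k+1}$ and $P=P_x$. Let $X=\prod_{a<\alpha}T_a$. Each $e\in X$ gives a code
\[
G_e=(\alpha,E_e,\omega\cdot\rho),\qquad (a,b)\in E_e\Leftrightarrow e(b)\in e(a).
\]
Edges go downwards because membership lowers rank. If $e$ is onto $T$, then $\set_{G_e}(a)=e(a)$ for all $a$, and $G_e$ is a code of $x$.

Let $H_e$ be the output of the machine on $G_e$. For $a<\theta$ put $s_e(a)=\set_{H_e}(a)$, taking this to be $\emptyset$ if $a$ is not a node of $H_e$.

There need not be any $e$ onto $T$ when $T$ is uncountable. We therefore define $g$ from $P$ alone, verify it for countable $T$, and then transfer the result.
\medskip

\noindent
{\bf (Forcing the computation)}
By Proposition \ref{prp:basic}.\ref{prp:run}, the run on $G_e$ is a relation $R$ defined by a fixed formula $\varphi$ over $\theta$. The edges and the root of the output are first-order definable from $R$, say by formulas $\mathit{Edge}(a,b)$ and $\mathit{Root}(a)$. For $p\in P$ define $p\Vdash\psi$ as follows, where $q$ ranges over $P$.
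\begin{itemize}
\item An equation or inequality between ordinals is forced iff it is true.
\item $p\Vdash E(a,b)$ iff $a,b<\alpha$ and $q(b)\in q(a)$ for all $q\supseteq p$ defined at $a$ and $b$.
\item $p\Vdash\psi\land\chi$ iff $p$ forces both. $p\Vdash\lnot\psi$ iff no $q\supseteq p$ forces $\psi$.
\item $p\Vdash\forall v\,\psi(v)$ iff $p\Vdash\psi(v)$ for all $v<\theta$.
\item $p\Vdash R(t,\vec u)$ iff $t<\tau$ and $p\Vdash\varphi(t,\vec u)$. In this formula $R(s,\vec v)$ is read as false for $s\geq t$.
\end{itemize}
Since $\varphi$ is a single formula, these clauses unfold to a first-order recursion along $\tau$ over a structure with universe $\theta\cup P$. By Proposition \ref{prp:basic}.\ref{prp:pcsf}, the tables of the relations $p\Vdash\mathit{Edge}(a,b)$ and $p\Vdash\mathit{Root}(a)$ are $\PCSF$-functions of $x$ and $P$.
\medskip

\noindent
{\bf (Recovering the output)}
By recursion on $a<\theta$ we define, for all $p\in P$, a set $S(p,a)$ and the statement `$p$ \textit{settles} $a$'. Put
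\[
S(p,a)=\{S(q,b):b<a,\ q\supseteq p,\ q\mbox{ settles }b,\ q\Vdash\mathit{Edge}(a,b)\}.
\]
Say that $p$ settles $a$ if the following two conditions hold.
\begin{enumerate}
\item[(i)] If $b<a$, $q\supseteq p$ and $q\Vdash\mathit{Edge}(a,b)$, then some $q'\supseteq q$ settles $b$.
\item[(ii)] $S(q,a)=S(p,a)$ for all $q\supseteq p$.
\end{enumerate}

This is an instance of {\bf (Function Recursion)}. Its value at $a$ is the pair of the table $\{\langle p,S(p,a)\rangle:p\in P\}$ and the set of those $p$ that settle $a$. Earlier values are only looked up in the safe argument. The set $S(p,a)$ is formed by {\bf (Normal Replacement)} over $P\times a$, and the table by {\bf (Normal Replacement)} over $P$. Conditions (i) and (ii) are $\Delta_0$ in the tables. Hence
\[
g(x,P/-)=\bigcup\{S(p,a):p\in P,\ a<\theta,\ p\Vdash\mathit{Root}(a)\}
\]
is in $\PCSF$.
\medskip

\noindent
{\bf (Countable case)}
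Suppose $T$ is countable. Then $\theta$ is countable, and $X$ is a Polish space with basic open sets $[p]=\{e:p\subseteq e\}$. A Borel set that is non-meagre in $[p]$ is comeagre in $[q]$ for some $q\supseteq p$. We use this repeatedly. By induction on $t$ and on formulas, it shows that each $\psi$ above defines a Borel set of $e$'s, and that $p\Vdash\psi$ iff this set is comeagre in $[p]$.

For a fixed set $z$, the set $\{e:s_e(a)=z\}$ is Borel. It is empty if $z$ is uncountable. Otherwise the equation is a countable Boolean combination of statements $\mathit{Edge}(a,b)$ and $s_e(b)=w$, for $b<a$ and $w\in z$. We claim that
\begin{equation}\label{eq:settle}
p\mbox{ settles }a\mbox{ and }S(p,a)=z
\ \Leftrightarrow\
\{e:s_e(a)=z\}\mbox{ is comeagre in }[p].
\end{equation}
The proof is by induction on $a$. There are only countably many $b<a$, so the induction hypothesis (IH) gives, for all $q$ and $w$,
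\begin{equation}\label{eq:S}
w\in S(q,a)\ \Leftrightarrow\ \{e:w\in s_e(a)\}\mbox{ is non-meagre in }[q].
\end{equation}

Assume the right side of (\ref{eq:settle}). Then $z$ is countable, and (\ref{eq:S}) gives $S(q,a)=z$ for all $q\supseteq p$. This proves (ii). For (i), let $q\supseteq p$ force $\mathit{Edge}(a,b)$. Then $s_e(b)\in z$ for comeagrely many $e\in[q]$. So for some $w\in z$ and some $q'\supseteq q$, we have $s_e(b)=w$ for comeagrely many $e\in[q']$. By IH, $q'$ settles $b$.

Assume the left side of (\ref{eq:settle}). Again $z$ is countable. For $w\in z$, (ii) and (\ref{eq:S}) show that $\{e:w\in s_e(a)\}$ is non-meagre in every $[q]$ with $q\supseteq p$. It is therefore comeagre in $[p]$. Hence $z\subseteq s_e(a)$ for comeagrely many $e\in[p]$.

Suppose the opposite inclusion fails on a non-meagre subset of $[p]$. Then there are $b<a$ and $q\supseteq p$ such that $q\Vdash\mathit{Edge}(a,b)$, and $s_e(b)\notin z$ for comeagrely many $e\in[q]$. By (i) some $q'\supseteq q$ settles $b$, and $S(q',b)\in z$ by the definition of $S(p,a)$. By IH, $s_e(b)=S(q',b)$ for comeagrely many $e\in[q']$. This contradiction proves (\ref{eq:settle}).

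Comeagrely many $e$ are onto $T$, and for these $\set(H_e)=f(x)$. So whenever $p\Vdash\mathit{Root}(a)$, (\ref{eq:settle}) gives $S(p,a)=f(x)$. Some such pair $p,a$ exists, because $\theta$ is countable. Thus $g(x,P/-)=f(x)$.
\medskip

\noindent
{\bf (General case)}
Let $x$ be any set of infinite rank, and $G$ a code of it. Consider the statement
\begin{quote}
$(*)$\quad the machine halts on $G$ with a code of $g(x,P_x/-)$.
\end{quote}
Runs of bounded length, decoding, the formation of $P_x$ and functions in $\PCSF$ are all given by recursions with absolute steps. So $(*)$ is absolute for transitive models of ZFC without the power set axiom.

Take a regular uncountable $\kappa$ with $x,G\in H_\kappa$, and a countable elementary submodel of $H_\kappa$ containing $x$ and $G$. Let $M$ be its transitive collapse, and $\bar x,\bar G$ the images of $x,G$. Then $\bar x$ is hereditarily countable and has infinite rank, and $\bar G$ is a code of $\bar x$. By the countable case, $(*)$ is true of $\bar x,\bar G$. It therefore holds of them in $M$, then of $x,G$ in $H_\kappa$, and then of $x,G$ in $V$. Hence $f(x)=g(x,P_x/-)$.
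\eop

\noindent
{\bf Remark}.
Canonical codes cannot replace this argument, since a standard symmetry excludes even a polynomial time choice function $c$. For $\xi\in\mathcal P(\omega)^{2\times\omega}$ let $x_i=\{\xi_{ij}:j\in\omega\}$. The set of $\xi$ with $c(\{x_0,x_1\})=x_0$ would be Borel, and invariant under permutations within each row. By the topological zero-one law it would be meagre or comeagre. But exchanging the two rows maps it to its complement, up to a meagre set.

\section{Counting}\label{sec:count}

Let $\Ge(x,n)$ say that $n\in\omega$ and $x$ has at least $n$ elements. This relation is polynomial time decidable: count the children of the node for $x$ in a reduced code.

\begin{theorem}\label{th:count}
$\Ge$ is not in $\PCSF^{+}(\card)$. In particular it is not Cobham recursive.
\end{theorem}

\begin{corollary}\label{cor:needed}
Neither $\card$ nor $\fin$ can be omitted from Theorem \ref{th:main}.\ref{th:main1}.
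\end{corollary}
\pf
For $\fin$ this is Theorem \ref{th:count}. On $\HF$ the function $\fin$ is constant, so $\PCSF(\fin)$ obeys there the rank bound of fact \ref{f:rank}. The function $\card$ violates it on the sets $V_n$. In particular Arai's problem, taken literally, has a negative answer.
\eop

For the theorem we use an infinitary form of the set builder expressions of \cite{BT}, and bound the number of variables as in the support method of \cite{BGS}.

A \textit{frame} is a structure with an equivalence relation $\sim$ and unary predicates $B_l$ for $l\in\omega$. Formulas are those of $L_{\omega_1\omega}$ in this language. The \textit{width} of a formula is the supremum of the numbers of free variables of its subformulas.

\textit{Expressions} are generated by the single rule
\[
t=\bigcup_{i\in I}\{t_i\mid\vec v_i:\varphi_i\},
\]
where $I$ is countable, the $t_i$ are expressions, the $\varphi_i$ are formulas, and $\vec v_i$ is a finite list of variables bound in the $i$-th term. In a frame, under an assignment, $t$ denotes the set of all values of the $t_i$ for choices of $\vec v_i$ satisfying $\varphi_i$.

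Bound variables are renamed to avoid clashes. We always arrange that each variable in $\vec v_i$ is free in $t_i$, by quantifying the others existentially in $\varphi_i$. This does not raise the width of $\varphi_i$.

The \textit{dimension} of $t$ is the supremum of the numbers of free variables of $t$ and of its subexpressions. Its \textit{width} is the supremum of the widths of its formulas. Each member of $\HF$ is denoted by an expression with no variables at all.

\begin{lemma}\label{lem:expr}
The following hold uniformly in all frames.
\begin{enumerate}
\item\label{lem:expr1}
If $t,u$ have dimension at most $d$ and width at most $w$, then $t\in u$ and $t=u$ are expressed by formulas of width at most $\max(w,3d)$, whose free variables are among those of $t,u$.
\item\label{lem:expr2}
For each $f(\vec x/\vec a)\in\PCSF^{+}(\card)$ there are number-theoretic functions $D_f,W_f$ with the following property. Let the arguments be expressions of width at most $w$, with at most $d$ free variables altogether. Let the normal ones have dimension at most $d$, and the safe ones at most $d'$. Then $f(\vec x/\vec a)$ is denoted by an expression with no new free variables, of dimension at most $\max(d',D_f(d))$ and width at most $\max(w,W_f(d,d'))$.
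\end{enumerate}
\end{lemma}

For $\xi\in\mathcal P(\omega)^{m\times\omega}$ let $M_\xi$ be the frame on $m\times\omega$ whose classes are the $m$ rows, with $B_l(a)$ iff $l\in\xi_a$.

\begin{lemma}\label{lem:category}
Let $k\geq1$. For each sentence of width at most $k$ there is a truth value which, for every finite $m\geq k$, the sentence takes in $M_\xi$ for comeagrely many $\xi$.
\end{lemma}

Theorem \ref{th:count} follows from these two lemmas. Consider the expressions
\[
\mathit{real}(u)=\bigcup_{l\in\omega}\{l\mid\ :B_l(u)\},\qquad
\mathit{row}(v)=\{\mathit{real}(u)\mid u:u\sim v\},
\]
and $x=\{\mathit{row}(v)\mid v:v=v\}$. Suppose $\Ge$ were in $\PCSF^{+}(\card)$. A number $n$ needs no variables. So Lemma \ref{lem:expr} gives one $k\geq1$ such that, for every $n$, $\Ge(x,n)$ is expressed by a sentence of width at most $k$. For comeagrely many $\xi$ the sets $\xi_a$ are pairwise distinct, and then $x$ denotes a set of exactly $m$ elements in $M_\xi$. Take $n=k+1$. The cases $m=k$ and $m=k+1$ contradict Lemma \ref{lem:category}.
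\medskip

\noindent
\textit{Proof} of Lemma \ref{lem:expr}.\hspace{2mm}
\ref{lem:expr}.\ref{lem:expr1}.
Use induction on the natural sum of the heights of the two expressions. For $u=\bigcup_i\{u_i\mid\vec v_i:\varphi_i\}$ write
\[
t\in u\ \equiv\ \bigvee_i\exists\vec v_i(\varphi_i\land t=u_i),\qquad
u\subseteq t\ \equiv\ \bigwedge_i\forall\vec v_i(\varphi_i\to u_i\in t).
\]
Equality is inclusion in both directions. The free variables of each new subformula are among those of $t$, those of $u$, and one list $\vec v_i$. There are at most $3d$ of them.
\medskip

\noindent
\ref{lem:expr}.\ref{lem:expr2}.
The proof is by induction on the definition of $f$. We keep $D_f(d)\geq d$.

{\bf (Initial functions)}
Projections, $\emptyset$ and pairs are immediate. For $\cup a$, merge the two outer levels of $a$ by conjoining their formulas. The conjunctions have at most $d+2d'$ free variables. For the conditional, take the terms of its first two arguments, and conjoin their formulas with the membership test and its negation, respectively. For $\card(x/-)$, take the union of the terms $\{j\mid\ :x=s\}$ over all $s\in\HF$ and $j<|s|$. In each case $D_f(d)=d$ works, and part \ref{lem:expr1} bounds the width.

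{\bf (Safe Composition)}
By IH the $\vec r(\vec x/-)$ have dimension at most $d_1=\max_i D_{r_i}(d)$, and we may assume $d_1\geq d$. The $\vec t(\vec x/\vec a)$ have dimension at most $d'_1=\max(d',\max_j D_{t_j}(d))$. Apply IH to $h$ with $d_1$ and $d'_1$. Since $d_1$ does not depend on $d'$, the bounds have the required form.

{\bf (Separation)}
Let $c=\bigcup_i\{c_i\mid\vec v_i:\varphi_i\}$. The arguments of $h(\vec x/\vec a,c_i)$ have at most $d+d'$ free variables. By IH and part \ref{lem:expr1}, the condition $h(\vec x/\vec a,c_i)\neq0$ is a formula whose width is at most the maximum of $w$ and a number depending only on $h,d,d'$. Conjoin it with $\varphi_i$. The subexpressions $c_i$ are unchanged, so the dimension is at most $\max(d,d')$.

{\bf (Predicative Set Recursion)}
Put
\[
d^{*}=\max(d',D_h(2d)),\qquad w^{*}=\max(w,W_h(2d,d^{*})).
\]
By induction on the subexpressions $z$ of $x$, including $x$ itself, we find an expression $F_z$ for $f(z,\vec y/\vec a)$ of dimension at most $d^{*}$ and width at most $w^{*}$. Its free variables are among those of $z,\vec y,\vec a$, so there are at most $2d$ of them.

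If $z=\bigcup_i\{z_i\mid\vec v_i:\varphi_i\}$, then $\bigcup_i\{F_{z_i}\mid\vec v_i:\varphi_i\}$ denotes the set of previous values, and it obeys the same bounds. Apply IH to $h$ with $2d$, $d^{*}$ and $w^{*}$. The resulting expression again has dimension at most $d^{*}$ and width at most $w^{*}$. So $D_f(d)=D_h(2d)$ and $W_f(d,d')=W_h(2d,d^{*})$ work.
\eop

\noindent
\textit{Proof} of Lemma \ref{lem:category}.\hspace{2mm}
The \textit{pattern} of a tuple records which entries are equal and which are equivalent. We prove the following by induction on formulas $\varphi(v_1,\ldots,v_l)$ of width at most $k$. For each pattern there is a Borel set $C\subseteq\mathcal P(\omega)^{l}$ such that, for all $m\geq k$ and all tuples $\vec a$ with that pattern,
\[
M_\xi\models\varphi(\vec a)\ \Leftrightarrow\ (\xi_{a_1},\ldots,\xi_{a_l})\in C
\]
for comeagrely many $\xi$. The case $l=0$ is the lemma.

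Atomic formulas, negations and countable conjunctions are immediate. Consider $\exists u\,\psi(\vec v,u)$ with $u$ free in $\psi$, so that $l<k\leq m$. Split the quantifier according to the pattern of $(\vec v,u)$, and let $C'$ be the set given by IH for one of these patterns.

If the pattern identifies $u$ with some $v_i$, repeat that coordinate in $C'$. Otherwise infinitely many elements $b$ outside $\vec a$ realize the pattern, since the rows are infinite and some row misses $\vec a$. Fix the $\xi_{a_i}$. If the corresponding section of $C'$ is meagre, then for comeagrely many choices of the other coordinates no $\xi_b$ lies in it. If it is non-meagre, then for comeagrely many choices some $\xi_b$ does.

By the Kuratowski--Ulam theorem, the quantifier is thus equivalent, for comeagrely many $\xi$, to the section being non-meagre. This condition is Borel \cite[Theorem 16.1]{Kechris} and does not depend on $m$.
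\eop

\subsection{Choice and weak set theories}

The theory $\KP$ of \cite{weak} is a fragment of Kripke--Platek set theory, modelled on Buss's $S^1_2$. It has pairs, unions, products and $\Delta_0$-separation. Its $\in$-induction is for $\Sigma_1$-formulas whose existential quantifier is bounded by embeddability into a term. This covers quantifiers $\exists r\subseteq y\times z$, which are all we shall need.

In \cite{weak} the $\Sigma_1$-definable functions are determined for two variants of the theory. With a uniqueness condition on induction they are $\CRSF$. With global choice they are $\CRSF$ relative to a choice function. The next result shows that for $\KP$ itself the answer is not $\CRSF$.

\begin{corollary}\label{cor:choice}
\begin{enumerate}
\item
Some relation outside $\CRSF$ has a $\PCSF$-definition from a choice function $c(-/a)$, with a value that does not depend on $c$.
\item
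$\KP$ has a $\Sigma_1$-definable function that is not in $\CRSF$.
\end{enumerate}
\end{corollary}
\pf
For the first part, let $x_0=x$ and $x_{i+1}=x_i\setminus\{c(-/x_i)\}$, by recursion on $i$. For $n\in\omega$, $\Ge(x,n)$ holds iff $x_i\neq\emptyset$ for all $i<n$.

For the second part, let $\mu(x,n)=\min(|x|,n)$ if $n$ is a finite ordinal, and $0$ otherwise. Being a finite ordinal is $\Delta_0$. Since $\mu$ decides $\Ge$, it is not in $\CRSF$. For finite $n$, we have $\mu(x,n)=y$ iff $y\leq n$ and there is an injection $r:y\to x$ such that $y=n$ or $r$ is onto. We verify existence and uniqueness in the theory.

By induction on $i\leq n$ there is an injection $r\subseteq n\times x$ which either has domain $i$, or has an ordinal below $i$ as domain and is onto $x$. In the induction step one adds a pair to $r$ unless $r$ is already onto. This gives existence.

If $y<y'$ both satisfy the definition, then the injection for $y$ is onto, and we get an injection $y'\to y$. By induction on $i\leq y$ there is then an injection $r:y'\setminus i\to y\setminus i$. In the induction step, remove $i$ from the domain, and redirect any remaining preimage of $i$ to $r(i)$. At $i=y$ the element $y$ has no possible image. This gives uniqueness.
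\eop

\noindent
{\bf Remarks}.
\begin{enumerate}
\item
The method also answers Gurevich's question for \textit{infinite} structures in a finite relational vocabulary. Call a class of such structures polynomial time if a machine decides it in time $(\alpha+2)^{k}$ from every copy on an ordinal $\alpha$. Repeat the proof of Lemma \ref{lem:generic} with $\alpha=\omega$ and all $T_a$ equal to the universe of the structure, letting the machine first discard repeated elements. Membership in the class becomes the condition that $\emptyset$ forces acceptance.

For any clocked machine this condition is invariant under isomorphism. It is decidable in polynomial time, by Proposition \ref{prp:basic}.\ref{prp:loop} and the coding of finite sequences in Lemma \ref{lem:L}. So there is a recursive list of clocked machines for exactly the polynomial time classes. For countable structures this is essentially the effective form of Vaught's theorem in \cite{VB}.

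Nothing here decides the question for finite structures. On $\HF$ we used the Ackermann order, which is not available over atoms.

\item
By Corollary \ref{cor:choice}, a choice function adds power to Arai's schemes even when the result does not depend on it. We have not determined how much.
\\
{\bf Problem}.
Characterize the functions that are $\Sigma_1$-definable in $\KP$, and those that have a $\PCSF$-definition from a choice function with values independent of that function.
\end{enumerate}

\end{document}
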